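# Minimax rates for label shift with imbalanced classes and without a separation condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax excess risk of non-parametric binary classification under label shift. The result covers all sample sizes, all smoothness and margin exponents, and every degree of separation between the class conditional densities, including none. Among the two source classes and the unlabeled target sample, the smallest sample sets the parametric part of the rate and the *second smallest* sets the non-parametric part. Unlabeled target data therefore improve the non-parametric rate when a source class is rare, which disproves the unsupervised lower bound of Maity, Sun and Banerjee (2022) in that regime. Weak separation has a polynomial cost without a margin condition and an exponentially small cost with one. Our upper and lower bounds agree up to constants, one of which appears in that exponent.

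## 1 Introduction

A classifier is often trained on one population and used on another. How well it transfers depends on which part of the distribution stays fixed. Minimax theories are available for covariate shift (Kpotufe and Martinet, 2021) and posterior drift (Cai and Wei, 2021). We study label shift, in which the law of the features within each class stays fixed and the class proportions change.

Two lines of work bear on this problem. The first concerns classification rates. Maity, Sun and Banerjee (2022), henceforth MSB, consider $\beta$-Hölder class densities in dimension $d$ and a margin exponent $\alpha$ with $\alpha\beta\le1$. They assume $n_P$ source observations whose rarer class has probability at least $\epsilon_P$. For $n_Q$ unlabeled target observations and class densities a constant distance apart, they state the minimax rate

$$\big((\epsilon_Pn_P)^{-\beta/(2\beta+d)}+n_Q^{-1/2}\big)^{1+\alpha}.\tag{1}$$

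They also treat labeled target data. Wen, Betken and Hang (2023) study the cross-entropy loss with several classes. Reeve (2024) gives adaptive bounds on metric spaces for smoothness at most one. As in (1), his non-parametric term is governed by the smaller source class.

The second line concerns the target class proportion $\pi$. It is usually estimated by matching the means of a test function (Iyer et al., 2014; Lipton et al., 2018; Vaz et al., 2019). For nearly equal class densities, Gerber and Polyanskiy (2022) and Gerber, Han and Polyanskiy (2023) find the sample complexity of testing $\pi=0$ against $\pi=1$. Gerber, Jiang, Polyanskiy and Sun (2023) test $\pi=0$ against $\pi\ge t$, with upper and lower bounds that differ in their dependence on $t$.

We give a single minimax rate that covers labeled and unlabeled target data together. It goes beyond these results in three ways.

1. **Imbalance.** The rate (1) is not optimal when $\epsilon_P\to0$. We find the optimal rate, which can be polynomially faster.
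2. **Separation.** We remove the separation condition and obtain the dependence on the distance $\Delta\ge0$ between the class densities.
3. **Range.** We allow all $\alpha\ge0$ and $\beta>0$. Even in the IID setting, the lower bound of Audibert and Tsybakov (2007) requires $\alpha\beta\le d$.

Section 2 describes the model. Section 3 states the general bounds, and Section 4 specializes them to the unsupervised problem. Section 5 proves the lower bound and Section 6 concludes. The upper bound is proved in Appendix A.

## 2 Setup

### 2.1 Notations and definitions

We write $\lambda$ for Lebesgue measure and $B(x,r)$ for a closed Euclidean ball. Let $\ell$ be the largest integer strictly below $\beta$. The norm $\|g\|_{C^\beta}$ is the maximum over $\mathbb R^d$ of the sup norms of the derivatives of order at most $\ell$ and the $(\beta-\ell)$-Hölder seminorms of those of order $\ell$. Positive constants $c,C$ depend only on $\alpha,\beta,d$ and the constant $K$ below. They may change from line to line, and $\asymp$ means equality up to such constants.

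### 2.2 Label shift in non-parametric classification

The class conditional densities $g_0,g_1$ are common to both domains. The target distribution $Q$ has $Q(Y=1)=\pi$, feature density $q=\pi g_1+(1-\pi)g_0$ and regression function $\eta=\pi g_1/q$. Put

$$h=g_1-g_0,\qquad \phi=\pi g_1-(1-\pi)g_0=(2\eta-1)q .$$

The Bayes classifier is $f^*=\mathbf 1\{\phi>0\}$, and the excess risk of $f$ is $\mathcal E(f)=\int|\phi|\,\mathbf 1\{f\ne f^*\}\,d\lambda$.

The learner has four independent samples, any of which may be empty:

- $n_0$ points from $g_0$ and $n_1$ points from $g_1$ (samples $0$ and $1$);
- $n_U$ unlabeled points from $g_U:=q$ (sample $U$);
- $m$ labeled pairs from $Q$.

Random source class counts are treated in Section 4.

**Definition 1 (distribution class).** For $K\ge1$ and $\Delta\in[0,1]$, the class $\mathcal P(\Delta)$ consists of the triples $(\pi,g_0,g_1)$ that satisfy the following, where $\Omega\subset[0,1]^d$ is the support of $Q_X$.

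- **(A1)** $K^{-1}\le q\le K$ on $\Omega$, and $\Omega$ is regular: $\lambda(\Omega\cap B(x,r))\ge r^d/K$ for $x\in\Omega$ and $r\le1$.
- **(A2)** $g_0$ and $g_1$ vanish outside $\Omega$, and agree on $\Omega$ with functions of $C^\beta$ norm at most $K$.
- **(A3)** $Q_X(0<|\eta-\tfrac12|\le t)\le Kt^\alpha$ for all $t>0$.
- **(A4)** $\|g_1-g_0\|_2\ge\Delta$.

These are the assumptions of MSB with the constants merged into $K$ and the restriction $\alpha\beta\le1$ removed. We read their class with $0<\pi<1$, so that both densities live on $\Omega$. Their Hölder condition is stated on $\Omega$ alone, and Appendix B shows that it implies (A2). Condition (A4) is void when $\Delta=0$.

Smoothness can force a stronger margin condition than the one assumed. The following exponent accounts for this.

**Definition 2 (effective margin exponent).**

$$\alpha_*=\begin{cases}\alpha&\text{if }\alpha\beta\le d,\text{ or if }d\ge2\text{ and }\alpha\le d,\\ 1/\lfloor1/\alpha\rfloor&\text{if }d=1\text{ and }1/\beta<\alpha\le1,\\ \infty&\text{if }\alpha>d\text{ and }\alpha\beta>d.\end{cases}$$

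We study the minimax risk $\mathcal R=\inf_{\hat f}\sup_{\mathcal P(\Delta)}\mathbb E\,\mathcal E(\hat f)$. Classifiers may be randomized. A pointwise majority vote over the randomization removes it and at most doubles the risk.

## 3 Semi-supervised label shift

Let $n$ be the smallest and $N$ the second smallest of the three numbers

$$n_0+m+1,\qquad n_1+m+1,\qquad n_U+m+1 .$$

The information that the data carry about $\pi$ turns out to be

$$I=m+J(\Delta),\qquad J(\delta)=\min\{n\delta^2,\ nN\delta^{4+d/\beta}\}.$$

Note that $I\le2n$. For $s>0$ define

$$\Gamma(s)=\begin{cases}N^{-\beta/(2\beta+d)}+(1+I)^{-1/2}&\text{if }\alpha=0,\\[2pt] \big(N^{-\beta/(2\beta+d)}+n^{-1/2}\big)^{1+\alpha_*}+e^{-sI}&\text{if }0<\alpha_*<\infty,\\[2pt] e^{-sI}&\text{if }\alpha_*=\infty.\end{cases}$$

**Theorem 3 (lower bound for the label shift problem).** There is $K_0=K_0(\alpha,\beta,d)$ such that, for $K\ge K_0$, all sample sizes and all $\Delta\in[0,1]$,

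$$\mathcal R\ge c\,\Gamma(C).$$

We now describe a classifier that attains this bound. Exchange the labels if necessary so that $n_0\ge n_1$. Let $A\in\{1,U\}$ index the larger of samples $1$ and $U$. Then samples $0$ and $A$ are the two largest. Put $N'=\min(n_0,n_A)$ and $n'=\min(n_1,n_U)$, and define

$$\theta=\frac{g_A}{g_A+g_0},\qquad \tau(\pi)=\begin{cases}1-\pi&\text{if }A=1,\\ (2-2\pi)/(3-2\pi)&\text{if }A=U.\end{cases}$$

The function $\tau$ is decreasing and 2-Lipschitz. Since $\phi=q-2(1-\pi)g_0$, on $\Omega$ we have

$$\phi=(g_A+g_0)\,(\theta-\tau(\pi))\times\begin{cases}1&\text{if }A=1,\\3-2\pi&\text{if }A=U.\end{cases}\tag{2}$$

Thus $f^*=\mathbf 1\{\theta>\tau(\pi)\}$. The function $\theta$ can be learned from the two largest samples, and the smallest sample is needed only for the number $\pi$. For $A=1$ this is the representation used by Reeve (2024). For $A=U$ it is the identity behind positive-unlabeled learning (du Plessis et al., 2014).

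The classifier uses the following statistics.

- **The estimator $\hat\theta$.** For each $i\le\lfloor N'/2\rfloor$, toss a fair coin and take the $i$th point of sample $A$ or of sample $0$ accordingly. Regress the coins on these points by local polynomials, with the bandwidth given in Appendix A.1.
- **The median $\hat\tau$.** This is the median of $\hat\theta$ over the second half of sample $0$.
- **Estimators of $\pi$.** Let $\bar\pi$ be the frequency of label 1 in the labeled target sample, or $1/2$ if $m=0$. For $\delta\in(0,1]$, Proposition 12 constructs an estimator $\hat\pi_\delta$ and an observable event $S_\delta$ on which it is reliable. Put $\tilde\pi=\bar\pi$ if $m\ge J(\Delta)$, and $\tilde\pi=\hat\pi_\Delta$ otherwise.

With the constants $t_0$ and $\Delta_*$ of Lemma 10, define $\hat f$ as follows.

1. If $m\ge N'$, use the local polynomial plug-in rule on the labeled target sample.
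2. If $n'\le m<N'$, output $\mathbf 1\{\hat\theta>\tau(\bar\pi)\}$.
3. If $m<n'$ and $\alpha=0$, output $\mathbf 1\{\hat\theta>\tau(\tilde\pi)\}$.
4. If $m<n'$ and $\alpha>0$, use the first rule that applies:
   - (a) if $S_{\Delta_*}$ occurs, output $\mathbf 1\{\hat\theta>\tau(\hat\pi_{\Delta_*})\}$;
   - (b) if $|\tilde\pi-\frac12|>2t_0$, output the constant $\mathbf 1\{\tilde\pi>\frac12\}$;
   - (c) otherwise output $\mathbf 1\{\hat\theta>\hat\tau\}$.

**Theorem 4 (upper bound for the label shift problem).** For every $K\ge1$, all sample sizes and all $\Delta\in[0,1]$,

$$\sup_{\mathcal P(\Delta)}\mathbb E\,\mathcal E(\hat f)\le C\,\Gamma(c).$$

Together the theorems give $c\,\Gamma(C)\le\mathcal R\le C\,\Gamma(c)$. We close the section with three remarks.

*Remark (supervised label shift).* If $n_U=0$, then $n\asymp1+I\asymp1+m$ and $N\asymp1+\min(n_0,n_1)+m$. This recovers the supervised rate of MSB and extends it to all $\alpha$ and $\beta$.

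*Remark (IID classification).* Take $n_0=n_1=n_U=0$. For $d\ge2$, Theorem 3 shows that the rate $m^{-\beta(1+\alpha)/(2\beta+d)}$ of Audibert and Tsybakov (2007) is optimal whenever $\alpha\le d$, however large $\beta$ is. This includes rates faster than $1/m$, which their lower bound does not cover.

*Remark (class proportions).* Proposition 12 and Lemma 7 also show that $(1+I)^{-1/2}$ is the minimax rate for estimating $\pi\in[\frac14,\frac34]$ when $\alpha=0$. For $m=0$ and $n_0=n_1$, the quantity $I$ has the same form as the testing exponent of Gerber, Han and Polyanskiy (2023).

## 4 Unsupervised label shift

MSB observe $n_P$ IID source pairs with an unknown class probability $\pi_P\in[\epsilon_P,1-\epsilon_P]$. Our bounds carry over to this model.

**Corollary 5.** In this sampling model, with the supremum also taken over $\pi_P$, the bounds $c\,\Gamma(C)\le\mathcal R\le C\,\Gamma(c)$ hold with $n_0=n_P$ and $n_1=\epsilon_Pn_P$. The lower bound again requires $K\ge K_0$.

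In particular, let $m=0$, $n_U=n_Q\ge1$, $\epsilon_Pn_P\ge1$ and $\alpha_*<\infty$, and fix $\Delta>0$. Then the minimax rate is

$$\Big(\min\{n_P,\ \epsilon_Pn_P+n_Q\}^{-\beta/(2\beta+d)}+(\epsilon_Pn_P)^{-1/2}+n_Q^{-1/2}\Big)^{1+\alpha_*}.\tag{3}$$

The proof is in Appendix B.

*Remark (comparison with MSB).* The rates (1) and (3) agree when $\epsilon_P$ is fixed. Now take $n_Q=n_P$ and $\epsilon_P=n_P^{-d/(2\beta+d)}$. Then (3) is of order $n_P^{-\beta(1+\alpha)/(2\beta+d)}$, the rate for balanced classes. The rate (1) is the polynomially larger $n_P^{-2\beta^2(1+\alpha)/(2\beta+d)^2}$.

MSB assert (1) as a lower bound with a constant independent of $\epsilon_P$, and that assertion is therefore false. In their proof the perturbations have height of order $\sqrt{\epsilon_P}\,r^\beta$, but the distance between hypotheses is computed with height $r^\beta$.

*Remark (how much separation is needed).* Let $m=0$ and $n_0=n_1=n_U$. The minimax risk tends to zero if and only if $\Delta\,n^{2\beta/(4\beta+d)}\to\infty$. For $\alpha=0$ the rate is the minimum of 1 and

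$$n^{-\beta/(2\beta+d)}+\frac1{\Delta\sqrt n}+\frac1{n\Delta^{2+d/(2\beta)}} .$$

For $0<\alpha_*<\infty$, the rate for constant separation is already attained when $\Delta\ge C(\log n/n^2)^{\beta/(4\beta+d)}$. It is also attained at $\Delta=0$ if $C\log n$ labeled target points are added.

## 5 Proof of Theorem 3

The proof has three parts, one for each source of error in $\Gamma$. All three use the same family of models. In this section the constants depend only on $\alpha,\beta,d$.

**Reduction.** Assume $n_0\ge n_1$. The labeled target sample can be simulated from $m$ Bernoulli$(\pi)$ labels and $m$ extra points from each of $g_0$ and $g_1$. We may therefore give the learner these labels and three samples of sizes $n_y+m+1$, $y\in\{0,1,U\}$. Call the samples small, middle and large. The first two have sizes $n$ and $N$.

**The models.** Let $\Omega_+\subset[0,2]^d$ be a regular set containing a unit cube. Let $\Omega$ be the union of $\Omega_+$ and its image under the reflection $x_1\mapsto-2-x_1$, and put $V=\lambda(\Omega)\asymp1$. Take a function $b$ of bounded $C^\beta$ norm with $|b|\le\frac12$ on $\Omega_+$. Extend it from $\Omega_+$ to $\Omega$ as an odd function under the reflection, so that $\int_\Omega b=0$. For $\pi\in[\frac14,\frac34]$ set $g_y=(1+u_yb)\mathbf 1_\Omega/V$, with the following coefficients.

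| small, middle, large | $u_0$ | $u_1$ | $u_U$ |
|---|---|---|---|
| $U,1,0$ | $0$ | $1$ | $\pi$ |
| $1,U,0$ | $0$ | $1/(4\pi)$ | $1/4$ |
| $1,0,U$ | $-1/4$ | $(1-\pi)/(4\pi)$ | $0$ |

In each row $u_U=\pi u_1+(1-\pi)u_0$, $|u_y|\le1$ and $u_1-u_0\ge\frac13$. On $\Omega$,

$$V\phi=2\pi-1+\zeta b,\qquad\text{where }\zeta=\pi u_1-(1-\pi)u_0\in[\tfrac18,1].\tag{4}$$

The coefficient of the large sample is zero, that of the middle sample does not depend on $\pi$, and that of the small sample is 4-Lipschitz in $\pi$. Since $\mathrm{KL}\le\chi^2$, changing $ub$ to $u'b'$ costs at most $C\|ub-u'b'\|_2^2$ in divergence per observation.

A translation and a fixed contraction move $\Omega$ into $[0,1]^d$ and multiply $\|h\|_2$ by as large a constant as we wish. They preserve excess risks and divergences, and they change the constants in (A1)–(A3) by bounded factors. It is therefore enough to check (A3) with some constant and to show that $\|b\|_2\ge c\Delta$.

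We use the following inequality (Tsybakov, 2009, Lemma 2.6). For any event $E$,

$$\mathbb P(E)+\mathbb P'(E^c)\ge\tfrac12e^{-\mathrm{KL}(\mathbb P\|\mathbb P')}.\tag{5}$$

**Bumps.** The dyadic cubes of side $r\le1$ fall into $2^d$ *parity classes*, according to their indices modulo 2. For a cube $R$ in a given class, let $\psi_R$ be a translate and dilate of a fixed smooth function. We require that $0\le\psi_R\le1$, that $\psi_R=1$ on $R$, and that $\psi_R$ is supported within sup-distance less than $r/2$ of $R$. These supports are disjoint, and $\|r^\beta\sum_R\sigma_R\psi_R\|_{C^\beta}\le C$ for all signs $\sigma_R$.

The next lemma supplies the support for the first two parts. Audibert and Tsybakov (2007) also use a support with holes. The branching construction below is what takes us beyond $\alpha\beta\le d$.

**Lemma 6.** Let $\alpha_*<\infty$, let $0<a\le\frac1{16}$, and let $r\le1$ be dyadic. There are compact sets $T,H\subset[0,2]^d$ and a function $b_0$ with $\|b_0\|_{C^\beta}\le C$ such that:

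1. $T\cup H$ is regular, and $H$ is covered by the $r$-cubes of one parity class;
2. $0\le b_0\le a/2$ on $H$, $b_0\ge16a$ on $T$, and $b_0\ge1$ on a unit cube in $T$;
3. $\lambda(H)\asymp a^{\alpha_*}$, and $\lambda\{x\in T:b_0(x)\le t\}\le Ct^{\alpha_*}$ for all $t>0$.

*Proof.* We first construct a union $H_0$ of equal dyadic cubes, and then thin it to obtain $H$.

If $\alpha=0$, take $T=[1,2]\times[0,1]^{d-1}$ and $H_0=[0,\frac12]^d$. Let $b_0$ be a fixed smooth function equal to 0 on $H_0$ and 1 on $T$.

If $\alpha>0$, choose $k>0$ such that $\gamma:=k\alpha_*\in[1,d]$ and either $k\ge\beta$ or $k$ is an integer. We can take:

- $k=d/\alpha$ if $\alpha\beta\le d$;
- $k=\lceil1/\alpha\rceil$ in the remaining cases with $d\ge2$;
- $k=\lfloor1/\alpha\rfloor$ in the remaining cases with $d=1$.

In each case $b_0=x_1^k$ extends from $[0,2]^d$ to a function of bounded $C^\beta$ norm.

Define families $\mathcal F_j$ of dyadic cubes of side $2^{-j}$ in $[0,1]^{d-1}$, starting from the unit cube. If $|\mathcal F_j|<2^{(j+1)(d-\gamma)}$, put all children of its cubes in $\mathcal F_{j+1}$. Otherwise keep one child of each cube. Since $0\le d-\gamma\le d-1$, induction gives

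$$1\le|\mathcal F_j|\,2^{-j(d-\gamma)}\le2^{d-1}.$$

For $d=1$, each family consists of a single point.

Let $j_*$ be the largest integer with $2^{-j_*k}\ge16a$. Let $T$ be the union of the cubes $[2^{-j},2^{1-j}]\times F$ with $F\in\mathcal F_j$ and $0\le j\le j_*$. The cubes of level $j$ have total volume $\asymp2^{-j\gamma}=(2^{-jk})^{\alpha_*}$, which gives the claims about $T$.

Fix an integer $j_0$ with $2^{-j_0k}\le2^{-k}/32$. For each $F\in\mathcal F_{j_*}$, put into $H_0$ one dyadic cube of side $2^{-j_*-j_0}$ contained in $[0,2^{-j_*-j_0}]\times F$. Then $b_0\le a/2$ on $H_0$, and $\lambda(H_0)\asymp2^{-j_*\gamma}\asymp a^{\alpha_*}$.

In both cases, choose a parity class of $r$-cubes that covers at least a fraction $2^{-d}$ of $H_0$. Let $H$ be the covered part of $H_0$, omitting intersections with empty interior. Each cube of $H_0$ is then kept whole, deleted, or replaced by a grid of $r$-cubes with spacing $2r$.

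It remains to check regularity. Let $x$ lie in a cube of $T$ of level $j$, or in $H$, in which case put $j=j_*$. For $s\le C2^{-j}$, the retained part of the cube containing $x$ fills a fixed fraction of $B(x,s)$. For larger $s\le1$, use the nesting of the families. For each $i\le j$, the ball $B(x,C2^{-i})$ contains a cube of $T$ of level $i$, and we choose $2^{-i}\asymp s$. When $\alpha=0$ the first argument covers all radii. ∎

Suppose that a function $e$ satisfies $|e|\le8a$ on $T\cup H$ and $|e|\ge a$ on $H$. On $H$, the function $b_0+e$ has the sign of $e$ and modulus at least $a/2$. On $T$ it is at least $b_0/2\ge8a$. Hence

$$\lambda\{x\in T\cup H:|b_0+e|\le t\}\le Ct^{\alpha_*}\quad\text{for all }t>0.\tag{6}$$

Indeed, the set is empty for $t<a/2$, and otherwise part 3 of the lemma applies.

### 5.1 Difficulty of the non-parametric part

Let $\alpha_*<\infty$. Choose a dyadic $r\asymp N^{-1/(2\beta+d)}$ with $a:=r^\beta\le\frac1{16}$. Take $\Omega_+=T\cup H$ from Lemma 6, $\pi=\frac12$, and

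$$b=c_0\Big(b_0+a\sum_R\sigma_R\psi_R\Big).$$

The sum runs over the cubes that cover $H$, and the constant $c_0\le\frac12$ is small enough that $|b|\le\frac12$. By (4) and (6), condition (A3) holds with exponent $\alpha_*\ge\alpha$. Also $\|b\|_2\ge c$.

On $H\cap R$, the function $\phi$ has sign $\sigma_R$ and modulus at least $ca$. Flipping $\sigma_R$ does not affect the labels or the large sample, so it costs at most $CNa^2r^d\le C$ in divergence. Average over independent uniform signs, as in Assouad's lemma, and apply (5) to the event $\{\hat f(x)=0\}$ for each $x\in H$. This gives

$$\mathcal R\ge c\sum_Ra\,\lambda(H\cap R)\ge c\,a^{1+\alpha_*}\asymp N^{-\beta(1+\alpha_*)/(2\beta+d)}.$$

### 5.2 Difficulty of the parametric part

Let $0<\alpha_*<\infty$. Apply Lemma 6 with $a=n^{-1/2}/16$ and $r=1$. Take $\Omega_+=T\cup H$ and $b=c_0b_0$, so that $\|b\|_2\ge c$. Compare the two values $\pi_\pm=(1\pm c_0a)/2$.

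By (4), $V\phi=c_0\zeta_\pm(b_0\pm a/\zeta_\pm)$ on $\Omega_+$. At the reflected points, $V\phi=-c_0\zeta_\pm(b_0\mp a/\zeta_\pm)$. Since $a/\zeta_\pm\in[a,8a]$, inequality (6) gives (A3) for both models.

On $H$ the two Bayes classifiers disagree and $|\phi|\ge ca$. Only the labels and the small sample depend on $\pi$, so the divergence is at most $C(m+n)a^2\le C$. By (5),

$$\mathcal R\ge c\,a\,\lambda(H)\asymp n^{-(1+\alpha_*)/2}.$$

### 5.3 Difficulty caused by weak separation

Now let $\alpha\ge0$ be arbitrary and take $\Omega_+=[0,2]^d$. If $\Delta=0$, put $b=0$. Otherwise let $r$ be the largest dyadic number with $a:=r^\beta\le\Delta/4$, and put $b=a\sum_R\sigma_R\psi_R$. The sum runs over the $D\asymp\Delta^{-d/\beta}$ cubes of one parity class in $[0,1]^d$. Then $\|b\|_2\asymp\Delta$, $|b|\le\frac14$, and $b=0$ on $[\frac32,2]^d$.

For $t\le\frac14$, let $\mathbb P_\pm$ be the law of the data when $\pi=\frac12\pm t$ and the signs are independent and uniform. This prior goes back to Ingster (1987). Gerber and Polyanskiy (2022) use it for the related testing problem.

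**Lemma 7.** $\mathrm{KL}(\mathbb P_+\|\mathbb P_-)\le CIt^2$.

*Proof.* The labels contribute at most $Cmt^2$, and the large sample contributes nothing. By convexity of the divergence, the other two samples contribute at most $Cn\Delta^2t^2$. It remains to prove the bound $CnN\Delta^4t^2/D$ when $\Delta>0$ and $N\Delta^2\le D$.

Replace the sizes $N$ and $n$ by independent Poisson variables with means $2N$ and $2n$. The divergence is nondecreasing in the sample sizes, and both variables reach their original values with probability at least $\frac14$. So the original divergence is at most four times the Poissonized one. The latter is a sum over the cubes $R$, because the signs are independent and the bumps have disjoint supports.

Fix $R$, and let $b_R$ be the odd extension of $a\psi_R$. Integrals below are over its support in $\Omega$, with respect to $\lambda/V$. Let $u$ be the coefficient of the middle sample and $v$ that of the small sample. Relative to the law $\mathbb P_0$ with $u=v=0$, the likelihood on this region is $L_v=(L_{v,1}+L_{v,-1})/2$, where

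$$L_{v,\sigma}=\prod_{x\in\text{middle}}(1+u\sigma b_R(x))\prod_{x\in\text{small}}(1+v\sigma b_R(x)).$$

Put $\omega=(1-b_R^2)^{-1/2}$, and let $W$ be the product of $\omega$ over the points of both samples in the region. The arithmetic–geometric mean inequality gives $L_v\ge1/W$.

Put $\varepsilon=\int b_R^2\omega\le C\Delta^2/D$. We have $\int b_R\omega=0$ by oddness, and $\int(\omega-1)\le\varepsilon$. The exponential formula for Poisson processes gives

$$\mathbb E_0[L_vL_{v'}W]=e^{2(N+n)\int(\omega-1)}F(v,v'),\qquad F(v,v')=\cosh\big(2\varepsilon(Nu^2+nvv')\big).$$

Since $n\varepsilon\le N\varepsilon\le C$, the prefactor is bounded and $|\partial_v\partial_{v'}F|\le CnN\varepsilon^2$ on $[-1,1]^2$. Let $v_\pm$ be the two values of $v$, so that $|v_+-v_-|\le8t$. The $\chi^2$ divergence on the region is at most

$$\mathbb E_0[(L_{v_+}-L_{v_-})^2W]\le C\big(F(v_+,v_+)+F(v_-,v_-)-2F(v_+,v_-)\big)\le CnN\varepsilon^2t^2.$$

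Summing over the $D$ cubes proves the lemma. ∎

On $[\frac32,2]^d$ we have $V\phi=\pm2t$ for every choice of signs. Provided that (A3) holds, (5) and Lemma 7 give $\mathcal R\ge c\,t\,e^{-CIt^2}$.

- If $\alpha=0$, then (A3) is void. Taking $t=\frac14(1+I)^{-1/2}$ gives $\mathcal R\ge c(1+I)^{-1/2}$.
- If $\alpha>0$, take $t=\frac14$. Then $V|\phi|\ge\frac14$ on $\Omega$ by (4), so (A3) holds, and $\mathcal R\ge ce^{-CI}$.

The three parts together prove Theorem 3. ∎

## 6 Summary and discussion

The densities $g_0$, $g_1$ and $q$ lie on a line. Any two of them determine the candidate decision boundaries, and the third serves only to select a threshold. This is why the second smallest sample governs the non-parametric rate. Separation matters only for the threshold. Under a margin condition and weak separation, a constant-accuracy estimate of $\pi$ is enough, so the cost of weak separation is exponentially small in $I$.

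The results have some limits. We do not identify the constant in the exponent of $e^{-\Theta(I)}$. The lower bound assumes that $K$ is large enough, and it uses the freedom in (A1) to choose the support. The classifier depends on $\alpha$, $\beta$, $K$ and $\Delta$. Adaptation to these parameters and the multiclass problem are not treated here.

## Appendix A. Proof of Theorem 4

We may assume that $n\ge16$, since otherwise $\Gamma$ is bounded below by a constant. We use the same letter for a function on $\Omega$ and for its $C^\beta$ extension when taking derivatives.

### A.1 Required lemmas

**Lemma 8.** For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. For every cube or ball $R$ and every polynomial $p$ of degree at most $\ell+1$,

$$\lambda\{x\in R:|p(x)|<\varepsilon'\sup\nolimits_R|p|\}\le\varepsilon\lambda(R).$$

*Proof.* By scaling, fix $R$ and let $\sup_R|p|=1$. If the claim failed, a subsequence of counterexamples would converge uniformly to a nonzero polynomial that vanishes on a set of positive measure. ∎

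In particular, the sup norm of $p$ on $R$ is comparable to its normalized $L_1$ and $L_2$ norms on any subset that fills a fixed fraction of $R$.

**Lemma 9 (effective margin).** If $\alpha_*<\infty$, then $\lambda\{0<|\phi|\le t\}\le Ct^{\alpha_*}$ for all $t>0$. If $\alpha_*=\infty$, then $|\phi|\ge c$ wherever $\phi\ne0$.

*Proof.* By (A1) and (A3), the first bound holds with exponent $\alpha$. So we may assume $\alpha\beta>d$. Put $k=\lfloor d/\alpha\rfloor\le\ell$ and $\beta'=\min(\beta,k+1)$, so that $\alpha\beta'>d$. We claim that at each $x\in\Omega$ with $\phi(x)\ne0$, some derivative of $\phi$ of order at most $k$ has modulus at least $c$.

Let $p$ be the Taylor polynomial of degree $k$ at $x$, and put $P(s)=\sup_{B(x,s)}|p|$. For $s\le1$ we have $|\phi-p|\le C_1s^{\beta'}$ on $\Omega\cap B(x,s)$. By Lemma 8 and regularity, $|p|\ge\varepsilon'P(s)$ on a subset of $\Omega\cap B(x,s)$ of measure at least $s^d/(2K)$.

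Put $C_2=2C_1/\varepsilon'$. The ratio $P(s)/s^{\beta'}$ is continuous and tends to infinity as $s\to0$. So either $P(1)\ge C_2$, or $P(s)=C_2s^{\beta'}$ for some $s<1$. In the second case $0<|\phi|\le Cs^{\beta'}$ on the subset above. The margin condition then gives $s^d\le Cs^{\alpha\beta'}$, and hence $s\ge c$. In both cases $P(1)\ge c$, which proves the claim.

If $\alpha>d$, then $k=0$ and the claim is the second assertion.

The only other case to consider is $d=1$ and $k\ge1$. Split $[0,1]$ into a bounded number of intervals on which every derivative of order at most $k$ varies by at most $c/2$. On each interval that meets $\Omega\cap\{\phi\ne0\}$, some derivative of order $j\le k$ has modulus at least $c/2$ throughout. If $j\ge1$, the sublevel set estimate (Carbery et al., 1999) bounds the measure of $\{|\phi|\le t\}$ in that interval by $Ct^{1/j}$. If $j=0$, this set is empty for small $t$. Summing over the intervals gives $Ct^{1/k}=Ct^{\alpha_*}$ for $t\le1$, which suffices. ∎

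Fix $t_0\in(0,\frac1{20}]$, chosen so that $K^3(5t_0)^\alpha\le\frac18$ if $\alpha>0$. Put $\pi_0=t_0/K^2$, and write $G_0$ for the law with density $g_0$.

**Lemma 10 (structure under weak separation).** If $\pi<\pi_0$, then $f^*\equiv0$. Moreover, there is a constant $\Delta_*\in(0,1]$ with the following property. If $\alpha>0$, and either $\|h\|_2<\Delta_*$ or $\pi<\pi_0$, then one of the following holds:

- (i) $|\pi-\frac12|\ge4t_0$, and $f^*=\mathbf 1\{\pi>\frac12\}$ on $\Omega$;
- (ii) $|\pi-\frac12|\le t_0$, and $G_0(\theta\ne\tau(\pi))\le\frac18$.

*Proof.* We have $\eta-\pi=\pi(1-\pi)h/q$ and $|h/q|\le K^2$. So $\pi<\pi_0$ implies $|\eta-\pi|\le t_0$ on $\Omega$, and in particular $\eta<\frac12$.

If $|h(x)|>t_0/K$ at some $x\in\Omega$, then Hölder continuity and regularity bound $\|h\|_2$ below by a constant, which we call $\Delta_*$. So $\|h\|_2<\Delta_*$ also implies $|\eta-\pi|\le t_0$ on $\Omega$.

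If $|\pi-\frac12|\ge4t_0$, this gives (i). Otherwise $|\eta-\frac12|\le5t_0$ on $\Omega$. By (A3) and $g_0\le K^2q$, we get $G_0(\eta\ne\frac12)\le\frac18$. In particular $\eta=\frac12$ somewhere on $\Omega$, so $|\pi-\frac12|\le t_0$. Now (2) gives (ii). ∎

The next lemma uses the interval construction of Devroye et al. (2016).

**Lemma 11.** From $M$ IID variables with mean $p$ and variance at most $K$, one can construct $\hat p$ such that $\mathbb P(|\hat p-p|>u)\le Ce^{-cMu^2}$ for all $0<u\le1$.

*Proof.* For $1\le j\le M$, take the median of $j$ block means. By the inequalities of Chebyshev and Hoeffding, the interval of radius $s_j=\sqrt{8Kj/M}$ around this median contains $p$ with probability at least $1-e^{-j/8}$.

Find the least index from which all these intervals have a common point, and let $\hat p$ be such a point. If all intervals of index at least $j$ contain $p$, then $|\hat p-p|\le2s_j$. This event fails with probability at most $9e^{-j/8}$. Take $j=\lfloor Mu^2/(32K)\rfloor$. The claim is trivial if this is zero. ∎

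**The regression estimator.** We use Theorem 3.2 of Audibert and Tsybakov (2007). Consider $M$ IID pairs with binary responses, a feature law satisfying (A1), and a regression function $\theta$ of bounded $C^\beta$ norm. The theorem states that their local polynomial estimator with bandwidth $s\le c$ satisfies

$$\mathbb P(|\hat\theta(x)-\theta(x)|\ge t)\le Ce^{-cMs^dt^2}\qquad\text{for }t>Cs^\beta\text{ and almost every }x\in\Omega.$$

Our coin-tossing sample has feature density $(g_A+g_0)/2\in[1/(2K),K]$ on $\Omega$, and its regression function is $\theta$. This function extends to $g_A\,\chi(g_A+g_0)$, where $\chi$ is smooth, compactly supported and equal to $1/y$ on $[1/K,2K]$. So the theorem applies. It also applies to $\eta$ and the labeled target sample.

If $\alpha_*<\infty$, take $s\asymp N^{-1/(2\beta+d)}$ and put $\rho=N^{-\beta/(2\beta+d)}$. If $\alpha_*=\infty$, take a small constant bandwidth and put $\rho=N^{-1/2}$. When $m<N'$ we have $N'\asymp N$, and so

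$$\mathbb P(|\hat\theta(x)-\theta(x)|\ge t)\le Ce^{-ct^2/\rho^2}.\tag{7}$$

This holds for all $t>0$ if $\alpha_*<\infty$. If $\alpha_*=\infty$, it holds for all $t$ above any constant fixed in advance. We apply (7) only with $t\ge c|\phi(x)|>0$, so by Lemma 9 this is enough.

### A.2 Estimating the class proportion

**Proposition 12.** Let $m<n'$ and $\delta\in(0,1]$. There are an estimator $\hat\pi_\delta\in[0,1]$ and an event $S_\delta$, both determined by the data, such that $\hat\pi_\delta=0$ outside $S_\delta$. For every model in $\mathcal P(0)$:

- (a) $\mathbb P(S_\delta,\ |\hat\pi_\delta-\pi|>t)\le Ce^{-cJ(\delta)t^2}$ for $0<t\le1$;
- (b) if $\|h\|_2\ge\delta$ and $\pi\ge\pi_0$, then $\mathbb P(S_\delta^c)\le Ce^{-cJ(\delta)}$.

*Proof.* We learn a test function from the first halves of the two largest samples. We then match its means on the second halves of all three samples.

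*Step 1: a finite-dimensional projection.* Partition $[0,1]^d$ into equal cubes of side $r$, where $r^\beta$ is a small constant multiple of $\delta$ up to rounding. Let $\Pi$ be the orthogonal projection onto piecewise polynomials of degree at most $\ell$. Let $\Psi=(\Psi_1,\dots,\Psi_D)$ be an orthonormal basis of its range, so that $D\asymp\delta^{-d/\beta}$. By scaling, $\|\Pi h\|_\infty\le C$. We claim that

$$\|h\|_2\le C\|\Pi h\|_2+Cr^\beta.\tag{8}$$

By regularity, each cube $R$ that meets $\Omega$ equals or touches a cube $R'$ with $\lambda(R'\cap\Omega)\ge r^d/(3^dK)$. Let $p$ be the Taylor polynomial of $h$ of degree $\ell$ at the center of $R'$. Then $|h-p|\le Cr^\beta$ on $(R\cup R')\cap\Omega$. By Lemma 8,

$$\|p\|^2_{L_2(R')}\le C\int_{R'\cap\Omega}p^2=C\int_{R'}p\,\Pi(p\mathbf 1_\Omega).$$

The Cauchy–Schwarz inequality gives $\|p\|_{L_2(R')}\le C\|\Pi h\|_{L_2(R')}+Cr^{\beta+d/2}$. Since $R$ and $R'$ are adjacent, we also have $\|h\|_{L_2(R)}\le C\|p\|_{L_2(R')}+Cr^{\beta+d/2}$. Each $R'$ is used at most $3^d$ times, so summing squares proves (8). By the choice of $r$, $\|h\|_2\ge\delta$ implies $\|\Pi h\|_2\ge c\delta$.

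*Step 2: the test function.* Put $M=\lfloor N'/2\rfloor\asymp N$. For $i\le M$ let $Z_i=\Psi(X_i^A)-\Psi(X_i^0)$, where $X_i^y$ is the $i$th point of sample $y$. The mean of $Z_i$ is $\mu=\xi\int\Psi h$, where $\xi=1$ if $A=1$ and $\xi=\pi$ if $A=U$. We have

$$\mathbb E\langle Z_i,v\rangle^2\le4K\|v\|^2,\qquad\mathbb E\|Z_i\|^2\le4KD,\qquad|\langle Z_i,\mu\rangle|\le2\|\Pi h\|_\infty\le C.$$

Put $\nu=\delta+\sqrt{D/M}$ and $\kappa=\delta^2/\nu\le\delta$, so that $n\kappa^2\asymp J(\delta)$. Put $\Lambda=L/\kappa$, where $L\ge1$ is a constant chosen below. Let $\hat a\in[0,1]^M$ be the minimizer of least norm of the convex function

$$F(a)=\Big\|\frac1M\sum_ia_iZ_i\Big\|+\frac\Lambda M\sum_i(1-a_i).$$

Set $\bar Z=M^{-1}\sum_i\hat a_iZ_i$ and $w=\langle\bar Z,\Psi\rangle/\|\bar Z\|$, with $w=0$ if $\bar Z=0$. Then $\|w\|_2\le1$.

We show that, under the hypotheses of (b),

$$\mathbb P\Big(\int wh<2\kappa_0\Big)\le2e^{-cN\delta^2},\qquad\text{where }\kappa_0=c_1\kappa,\tag{9}$$

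for a small constant $c_1\le1$. The truncation argument is adapted from the analysis of trimmed means by Lugosi and Mendelson (2021). Step 1 gives $\|\mu\|\ge c\delta$.

Let $[y]$ denote $y$ clipped to $[-\Lambda,\Lambda]$. By the minimax theorem,

$$F(\hat a)=\max_{\|v\|\le1}\frac1M\sum_i\min\{\langle Z_i,v\rangle,\Lambda\}\le\max_{\|v\|\le1}\frac1M\sum_i[\langle Z_i,v\rangle].$$

Since $|[y]-y|\le y^2/\Lambda$, each summand on the right has mean at most $\|\mu\|+4K/\Lambda$. Let $G$ be the supremum over $v$ of the centered average. Symmetrization and contraction give $\mathbb EG\le4\sqrt{KD/M}$.

The centered summands are bounded by $2\Lambda$ and have variance at most $4K$. By Talagrand's inequality (Bousquet, 2002), with probability at least $1-e^{-z}$,

$$G\le2\,\mathbb EG+C\sqrt{z/M}+C\Lambda z/M.$$

Take $z=M\delta^2/L$. Then $\Lambda z/M=\nu$, and both $\sqrt{z/M}$ and $1/\Lambda$ are at most $\nu$. On this event, therefore, $F(\hat a)\le\|\mu\|+C_1\nu$, where $C_1$ does not depend on $L$. It follows that

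$$\|\bar Z\|\le\|\mu\|+C_1\nu,\qquad\frac1M\sum_i(1-\hat a_i)\le\frac{\|\mu\|\kappa+C_1\delta^2}L\le\frac{C_2\|\mu\|^2}L,$$

where $C_2$ also does not depend on $L$.

By Bernstein's inequality, $M^{-1}\sum_i\langle Z_i,\mu\rangle\ge\|\mu\|^2/2$ except with probability $e^{-cM\|\mu\|^2}$. The terms $\langle Z_i,\mu\rangle$ are bounded, so a large enough constant $L$ gives $\langle\bar Z,\mu\rangle\ge\|\mu\|^2/4$ on both events. Then

$$\int wh=\frac{\langle\bar Z,\mu\rangle}{\xi\|\bar Z\|}\ge\frac{\|\mu\|^2}{4(\|\mu\|+C_1\nu)}\ge c\,\frac{\delta^2}\nu .$$

This proves (9).

*Step 3: the ratio.* Condition on $w$. For $y\in\{0,1,U\}$, apply Lemma 11 to the values of $w$ on the second half of sample $y$. This gives an estimate $\hat p_y$ of $p_y=\int wg_y$. The variances are at most $K$, and each half contains at least $cn$ points.

Define $S_\delta=\{\hat p_1-\hat p_0\ge\kappa_0\}$. On $S_\delta$, let $\hat\pi_\delta$ be $(\hat p_U-\hat p_0)/(\hat p_1-\hat p_0)$ clipped to $[0,1]$. The identity $p_U=\pi p_1+(1-\pi)p_0$ holds for every $w$. So on $S_\delta$,

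$$|\hat\pi_\delta-\pi|\le\frac{2}{\kappa_0}\max_y|\hat p_y-p_y|.$$

Lemma 11 now gives (a).

If $\int wh\ge2\kappa_0$ and $S_\delta$ fails, then $\max_y|\hat p_y-p_y|>\kappa_0/2$. Lemma 11, (9) and the inequality $J(\delta)\le N\delta^2$ give (b). ∎

### A.3 Upper bound

For an estimate $p$ of $\pi$, define

$$\mathrm{err}(p)=\begin{cases}|p-\pi|&\text{if }\pi\ge\pi_0,\\(p-\pi)_+&\text{if }\pi<\pi_0.\end{cases}$$

When $m<n'$, Hoeffding's inequality and Proposition 12 give

$$\mathbb P(\mathrm{err}(\tilde\pi)>t)\le Ce^{-cIt^2},\qquad0<t\le1.\tag{10}$$

Fix $x$ with $\phi(x)\ne0$, outside the null set excluded in (7). If the rule $\mathbf 1\{\hat\theta>\tau(p)\}$ errs at $x$, then (2) gives

$$\frac{|\phi(x)|}{6K}\le|\theta(x)-\tau(\pi)|\le|\hat\theta(x)-\theta(x)|+2\,\mathrm{err}(p).\tag{11}$$

For $\pi<\pi_0$, this uses the facts that $f^*\equiv0$ and that $\tau$ is decreasing.

Put $a=\rho+n^{-1/2}$ if $\alpha>0$, and $a=\rho+(1+I)^{-1/2}$ if $\alpha=0$. We claim that

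$$\mathbb P(\hat f(x)\ne f^*(x))\le Ce^{-c\phi(x)^2/a^2}+Ce^{-cI}.\tag{12}$$

We follow the four cases in the definition of $\hat f$, using $I\le2n$ throughout.

*Case 1.* Here $m\asymp N$, and (12) follows from the analogue of (7) for $\eta$.

*Case 2.* Here $m\asymp n$. Combine (7), (11) and Hoeffding's inequality for $\bar\pi$.

*Case 3.* Combine (7), (10) and (11).

*Case 4.* Since $J(\Delta_*)\asymp n$, the probability that rule (a) is used and errs at $x$ is at most $Ce^{-c\phi(x)^2/a^2}$, by (7), (11) and Proposition 12(a). If $\|h\|_2\ge\Delta_*$ and $\pi\ge\pi_0$, Proposition 12(b) shows that the other rules are used with probability at most $Ce^{-cn}$.

Otherwise Lemma 10 applies. By (10), we may assume $\mathrm{err}(\tilde\pi)\le t_0$ at a cost of $Ce^{-cI}$. Suppose that rule (a) is not used. In situation (i) of the lemma, rule (b) is then used, and it returns the Bayes classifier. In situation (ii), rule (c) is used.

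To analyze rule (c), note that (7), Fubini's theorem and Markov's inequality give

$$\mathbb P\big(G_0(|\hat\theta-\theta|\ge t)>\tfrac18\big)\le Ce^{-ct^2/\rho^2}.$$

Outside this event, condition on $\hat\theta$. Each of the values whose median is $\hat\tau$ lies within $t$ of $\tau(\pi)$ with probability at least $\frac34$, independently of the others. Hoeffding's inequality gives

$$\mathbb P(|\hat\tau-\tau(\pi)|>t)\le Ce^{-ct^2/\rho^2}+e^{-cN}.$$

An error of rule (c) at $x$ implies $|\phi(x)|/(6K)\le|\hat\theta(x)-\theta(x)|+|\hat\tau-\tau(\pi)|$. This completes the proof of (12).

Finally, multiply (12) by $|\phi(x)|$ and integrate. If $\alpha_*<\infty$, use Lemma 9 and the dyadic decomposition of Audibert and Tsybakov (2007):

$$\int|\phi|e^{-c\phi^2/a^2}\,d\lambda\le Ca^{1+\alpha_*}\sum_{j\ge0}2^{j(1+\alpha_*)}e^{-c4^j}\le Ca^{1+\alpha_*}.$$

For $\alpha=0$, the term $e^{-cI}$ is at most $C(1+I)^{-1/2}$. If $\alpha_*=\infty$, then $a\le2n^{-1/2}$, and Lemma 9 bounds the integral by $Ce^{-cn}\le Ce^{-cI/2}$. In every case the risk is at most $C\,\Gamma(c)$. ∎

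## Appendix B. Additional details

**Proof of Corollary 5.** Changing $n$ and $N$ by bounded factors changes only the constants in the bounds. Let $k_0,k_1$ be the source class counts.

For the upper bound, apply Theorem 4 conditionally on the counts. We always have $\max(k_0,k_1)\ge n_P/2$. The inequality

$$\min(k_0,k_1)+m+1\ge(\epsilon_Pn_P+m+1)/2$$

is automatic if $\epsilon_Pn_P\le m+1$. Otherwise Chernoff's bound shows that it fails with probability at most $2e^{-\epsilon_Pn_P/8}\le2e^{-n/16}$. This is at most $C\,\Gamma(c)$.

For the lower bound, take $\pi_P=\epsilon_P$. By Markov's inequality, $k_1\le\lfloor2\epsilon_Pn_P\rfloor$ with probability at least $\frac12$. The source sample conditioned on this event can be simulated from fixed samples of sizes $n_P$ and $\lfloor2\epsilon_Pn_P\rfloor$. So the minimax risk is at least half the minimax risk for those sizes, and Theorem 3 applies.

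For (3), note that $I\asymp n\asymp\min(\epsilon_Pn_P,n_Q)$ and $N\asymp\min(n_P,\epsilon_Pn_P+n_Q)$, with constants that also depend on $\Delta$. ∎

**The Hölder condition of MSB.** Their condition gives each density $g$ a polynomial $p_x$ at every $x\in\Omega$, with $|g(z)-p_x(z)|\le C\|z-x\|^\beta$ for nearby $z\in\Omega$. Since $\int g=1$, regularity and Lemma 8 bound the coefficients of $p_x$. Any terms of degree $\beta$ can therefore be dropped.

For $x,x'\in\Omega$ at a small distance $s$, we have $|p_x-p_{x'}|\le Cs^\beta$ on $\Omega\cap B(x,s)$. By Lemma 8, the same bound holds on all of $B(x,s)$ with a larger constant. Hence the derivatives of $p_x-p_{x'}$ of order $j\le\ell$ at $x$ are at most $Cs^{\beta-j}$. These are the hypotheses of Whitney's extension theorem (Stein, 1970, Chapter VI, Theorem 4), which gives (A2).

## References

- J.-Y. Audibert and A. B. Tsybakov. Fast learning rates for plug-in classifiers. *Ann. Statist.* 35, 2007.
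- O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math. Acad. Sci. Paris* 334, 2002.
- T. T. Cai and H. Wei. Transfer learning for nonparametric classification: minimax rate and adaptive classifier. *Ann. Statist.* 49, 2021.
- A. Carbery, M. Christ and J. Wright. Multidimensional van der Corput and sublevel set estimates. *J. Amer. Math. Soc.* 12, 1999.
- L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. *Ann. Statist.* 44, 2016.
- M. C. du Plessis, G. Niu and M. Sugiyama. Analysis of learning from positive and unlabeled data. *NeurIPS*, 2014.
- P. R. Gerber, Y. Han and Y. Polyanskiy. Minimax optimal testing by classification. arXiv:2306.11085, 2023.
- P. R. Gerber, T. Jiang, Y. Polyanskiy and R. Sun. Kernel-based tests for likelihood-free hypothesis testing. *NeurIPS*, 2023.
- P. R. Gerber and Y. Polyanskiy. Likelihood-free hypothesis testing. arXiv:2211.01126, 2022.
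- Yu. I. Ingster. Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics. *Theory Probab. Appl.* 31, 1987.
- A. Iyer, S. Nath and S. Sarawagi. Maximum mean discrepancy for class ratio estimation. *ICML*, 2014.
- S. Kpotufe and G. Martinet. Marginal singularity and the benefits of labels in covariate-shift. *Ann. Statist.* 49, 2021.
- Z. Lipton, Y.-X. Wang and A. Smola. Detecting and correcting for label shift with black box predictors. *ICML*, 2018.
- G. Lugosi and S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.* 49, 2021.
- S. Maity, Y. Sun and M. Banerjee. Minimax optimal approaches to the label shift problem in non-parametric settings. *JMLR* 23(346), 2022. arXiv:2003.10443.
- H. W. J. Reeve. An adaptive transfer learning perspective on classification in non-stationary environments. arXiv:2405.18091, 2024.
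- E. M. Stein. *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press, 1970.
- A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
- A. F. Vaz, R. Izbicki and R. B. Stern. Quantification under prior probability shift: the ratio estimator and its extensions. *JMLR* 20, 2019.
- H. Wen, A. Betken and H. Hang. Class probability matching using kernel methods for label shift adaptation. arXiv:2312.07282, 2023.
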